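\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\codim}{codim}

\title[Harnack inequality for diffusion with coupled memory]{The parabolic Harnack inequality for diffusion with coupled memory: a sharp criterion and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the master equation of a reversible continuous time random walk with waiting times of order $\alpha\in(0,1)$ and jumps of order $\beta\in(0,2]$. The coefficients are only measurable, and waiting times and jumps may be coupled in an arbitrary, possibly singular, way. We prove that the weak Harnack inequality and the H\"older estimate hold for every coupling.

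The full Harnack inequality is decided by the codimension of the kernel in space-time. It holds if the codimension is smaller than $\beta$ and fails if it is larger. Together with the corresponding H\"older bound it is equivalent to the former condition. The critical dimension of time-fractional diffusion is one instance of this threshold. For L\'evy walks the inequality holds, in any dimension, if and only if $\beta>1$.

At the threshold Moser's stability principle breaks down: an arbitrarily small change of the coefficients can destroy the parabolic Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

We find the threshold for the validity of the parabolic Harnack inequality for the master equation $\cL u=0$, where
\begin{equation}\label{master}
\begin{split}
\cL u(t,x)={}&\int_{[0,\infty)\times\R^d}\big(u(t,x)-u(t-s,y)\big)\,a(t,s,x,y)\,K(x;ds,dy)\\
&-\operatorname{div}\big(A(t,x)\nabla u(t,x)\big).
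\end{split}
\end{equation}
The kernel $K(x;ds,dy)$ is the rate of steps which lead from $x$ to $y$ and take the time $s$. The coefficients $a$ and $A$ are bounded and measurable. If every step is either a pure waiting period or an instantaneous jump, the model case is
\begin{equation}\label{decoupled}
\partial_t^\alpha(u-u_0)+(-\Delta)^{\beta/2}u=0,\qquad 0<\alpha<1,\quad 0<\beta\le2 .
\end{equation}
Dier, Kemppainen, Siljander and Zacher~\cite{DKSZ} discovered that the Harnack inequality fails for~\eqref{decoupled} when $d\ge\beta$. Ryszewska and Zacher~\cite{RZ} proved it for local solutions when $d=1$ and $\beta=2$. These results leave open which property of a memory is responsible for the failure.

We consider all reversible kernels whose two marginals, the law of the waiting time and the law of the jump, have the same size as in~\eqref{decoupled}. Nothing is assumed about the joint law. We prove three results.
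\begin{itemize}
\item The weak Harnack inequality and the H\"older estimate depend only on the marginals.
\item The full Harnack inequality depends on the joint law. It holds if $K$ has codimension less than $\beta$ in space-time, and fails if the codimension exceeds $\beta$. In~\eqref{decoupled} the waiting periods lie on the time axis, which has codimension $d$. This explains the critical dimension.
\item In codimension exactly $\beta$ the Harnack inequality is unstable. It can hold for one operator and fail for another one with arbitrarily close coefficients.
\end{itemize}

The last result is in contrast with the theory of equations without memory. Moser~\cite{Mos} showed that the Harnack inequality for the heat equation survives bounded measurable changes of the coefficients. Such stability was proved on manifolds by Grigor'yan~\cite{Gri} and Saloff-Coste~\cite{SC}, and for symmetric jump processes by Chen, Kumagai and Wang~\cite{CKW}. Kassmann and Weidner~\cite{KW} treated time-dependent kernels comparable to that of the fractional Laplacian. The closest relative of our criterion is the theorem of Bogdan and Sztonyk~\cite{BS}, who characterized the elliptic Harnack inequality for translation invariant symmetric stable operators by a relative Kato condition.

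For coupled kernels much less is known. Caffarelli and Silvestre~\cite{CS} proved H\"older estimates. They do not need reversibility, but their kernels have a density with pointwise bounds. Harnack inequalities for fractional powers of parabolic operators, such as $(\partial_t-\Delta)^\alpha$, have been obtained from a local extension problem~\cite{ST,BDS}. That method is tied to the exact form of the kernel.

Coupled kernels arise in the scaling limits of continuous time random walks as soon as the length of a step depends on its duration~\cite{BMS}. The main examples in physics are L\'evy walks, see the review~\cite{ZDK}. There the length is a function of the duration, so the kernel is carried by a hypersurface and has no density.

\section{Preliminaries and main results}

\subsection{Notations and definitions}

Fix $d\ge1$, $\alpha\in(0,1)$, $\beta\in(0,2]$ and $\Lambda\ge1$. We put
\[
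\kappa=\frac\beta\alpha,\qquad N=d+\kappa,\qquad \|(t,x)\|=\max\{|t|^{1/\kappa},|x|\},
\]
and $Q_r(t,x)=(t-r^\kappa,t+r^\kappa)\times B_r(x)$, $Q_r=Q_r(0,0)$. Then $|Q_r|=|Q_1|r^N$ and $N>\beta$. Suprema, infima and oscillations of solutions are essential ones. We write $f\sim g$ if $cg\le f\le Cg$, and $\chi_E$ is the characteristic function of $E$.

Let $K(x;ds,dy)$ be a measurable family of measures on $[0,\infty)\times\R^d$ without mass at $(0,x)$. Let $J(x;dy)$ be its $y$-marginal on $\R^d\setminus\{x\}$, and let $\bar J(r)=\sup_xJ(x;\{|x-y|>r\})$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] The measure $K(x;ds,dy)\,dx$ is symmetric in $x$ and $y$.
\item[(H2)] $\Lambda^{-1}\ell^{-\alpha}\le K(x;\{s>\ell\})\le\Lambda\ell^{-\alpha}$ for all $x$ and $\ell>0$.
\item[(H3)] If $\beta<2$, then $A=0$, $\bar J(r)\le\Lambda r^{-\beta}$, and for all balls $B$ and all $f\in H^{\beta/2}(\R^d)$
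\[
\int_B\int_B\frac{|f(x)-f(y)|^2}{|x-y|^{d+\beta}}\,dy\,dx\le\Lambda\int_{2B}\int_{2B}|f(x)-f(y)|^2J(x;dy)\,dx .
\]
If $\beta=2$, then $\int_0^\infty r\bar J(r)\,dr\le\Lambda$, $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$.
\item[(H4)] $\Lambda^{-1}\le a\le\Lambda$, and $a$ is symmetric in $x$ and $y$. On $\{s>0\}$ the $(t,s,x)$-marginal of
\[
d\bK=a(t,s,x,y)\,K(x;ds,dy)\,dx\,dt
\]
has the form $k(x;ds)\,dx\,dt$.
\end{itemize}
Hypothesis (H1) is reversibility, while (H2) and (H3) concern only the marginals. Conditions like (H3) are standard for non-local elliptic equations, see~\cite{DK}. The last part of (H4) says that the law of the waiting time does not change with $t$. It is automatic if $a$ is independent of $t$ on $\{s>0\}$.

In integrals with respect to $\bK$ we write $z=(t,x)$ and $z'=(t-s,y)$. The hypotheses give
\begin{equation}\label{rates}
\int_{\|z-z'\|>r}\big(f(z)+f(z')\big)\,d\bK\le Cr^{-\beta}\int_{\R^{1+d}}f,\qquad f\ge0 .
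\end{equation}
Let $H$ be the space of all $u\in L^2(\R^{1+d})$ with
\[
[u]^2=\int(|\tau|^\alpha+|\xi|^\beta)|\widehat u(\tau,\xi)|^2\,d\tau\,d\xi<\infty .
\]
We shall use the anisotropic Sobolev inequality
\begin{equation}\label{sobolev}
\|u\|_{L^{2N/(N-\beta)}}\le C[u],\qquad u\in H .
\end{equation}
By~\cite{Var} it is equivalent to the bound $C\ell^{-N/\beta}$ for the convolution kernel with symbol $e^{-\ell(|\tau|^\alpha+|\xi|^\beta)}$, which holds by scaling.

With $Z_\eps=\{s>\eps\}\cup\{s=0,\ |x-y|>\eps\}$ we define
\[
\cE(u,v)=\lim_{\eps\to0}\int_{Z_\eps}\big(u(z)-u(z')\big)v(z)\,d\bK+\int A\nabla u\cdot\nabla v .
\]
The limit exists for $u,v\in H$ by Lemma~\ref{form} below. We say that $u$ is locally in $H$ on an open set $\Omega$ if $\phi u\in H$ for all $\phi\in C_c^\infty(\Omega)$. By~\eqref{rates} the limit also exists if $u\in H+L^\infty$ is locally in $H$ on $\Omega$ and $v\in H$ has compact support in $\Omega$.

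A function $u\in L^\infty(\R^{1+d})$ satisfies $\cL u\ge f$ in $\Omega$ if it is locally in $H$ on $\Omega$ and $\cE(u,v)\ge\int fv$ for all such $v\ge0$. Supersolutions and solutions are defined accordingly. Nonnegative always means nonnegative on all of $\R^{1+d}$. The Harnack constants below do not depend on $\|u\|_\infty$. If a bounded function $\varphi$ vanishes in $\Omega$, then $\cL\varphi=-\cK\varphi$ in $\Omega$, where
\[
\cK\varphi(t,x)=\int\varphi(t-s,y)\,a(t,s,x,y)\,K(x;ds,dy).
\]
The hypotheses, including the value of $\Lambda$, are preserved under the change of variables $(t,x)\mapsto(t_0+r^\kappa t,x_0+rx)$ followed by multiplication of $\cL$ by $r^\beta$. We refer to this as scaling.

\subsection{The codimension of the kernel}\label{sec:codim}

We define $\codim K$ as the infimum of all $\gamma\ge0$ for which there is a constant $C$ such that, for almost every $y$,
\begin{equation}\label{codim}
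K(y;Q_r(\zeta))\le C\Big(\frac rR\Big)^{N-\gamma}K(y;Q_R(\zeta))
\quad\text{if $0<r\le R$ and $(0,y)\notin Q_{2R}(\zeta)$.}
\end{equation}
We call $K$ \emph{regular in time} if for every $T>0$ there is a constant $C$ such that, for almost every $y$,
\begin{equation}\label{regular}
K(y;Q_r(s,x))\le CK(y;Q_{2r}(s-Tr^\kappa,x))\quad\text{if $(0,y)\notin Q_{Cr}(s,x)$.}
\end{equation}
Both notions are unchanged if $K$ is replaced by a comparable kernel. Here are three examples, in which $c_\alpha=\alpha/\Gamma(1-\alpha)$.

\smallskip
\noindent{\bf Time-fractional diffusion.} If we put $u(t,\cdot)=u_0$ for $t\le0$, then $\partial_t^\alpha(u-u_0)$ is given by the kernel $c_\alpha s^{-1-\alpha}ds\,\delta_x(dy)$. For general histories we denote this operator by $\partial_t^\alpha$. Its kernel has codimension $d$ and is regular in time. For $\beta<2$ the kernel of~\eqref{decoupled} also charges the hyperplane $\{s=0\}$. Small cylinders centred there have mass of order $r^d$, so the codimension is at least $\kappa>\beta$.

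\smallskip
\noindent{\bf L\'evy walks.} Let $\beta<2$. The waiting time has intensity $s^{-1-\alpha}ds$, and given $s$ the point $y$ is uniformly distributed on the sphere $|x-y|=s^{1/\kappa}$. Then $J$ is a multiple of $|x-y|^{-d-\beta}dy$. For $\zeta$ in the support of $K(0;\cdot)$ and $r\le c\|\zeta\|$ we have
\[
K(0;Q_r(\zeta))\sim\|\zeta\|^{-\beta}(r/\|\zeta\|)^{N-\min\{1,\kappa\}} .
\]
Thus $\codim K=\min\{1,\kappa\}$. A time shift by $Tr^\kappa$ changes the radius of the sphere by $O(Tr^\kappa\|\zeta\|^{1-\kappa})$. Hence $K$ is regular in time if $\kappa>1$.

\smallskip
\noindent{\bf The operator $(\partial_t-\Delta)^\alpha$.} Here $\beta=2\alpha$, $\kappa=2$, and $K(x;\cdot)$ has the density $\varpi(s,x-y)$, where
\[
\varpi(s,y)=c_\alpha s^{-1-\alpha}(4\pi s)^{-d/2}e^{-|y|^2/4s}.
\]
Let $c$ be small and $\|(s,y)\|\ge R$. Then $\varpi(s,y)\le C\varpi(s',y')$ whenever $cR^2\le s'-s\le2cR^2$ and $|y'|\le\max\{|y|,cR\}$. Indeed, either $s\ge cR^2$ and $s'\sim s$, or $|y|\ge R$ and $\varpi(\cdot,y)$ increases on $(0,3cR^2)$. It follows that the codimension is $0$.

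\subsection{Main results}

For $z_0=(t_0,x_0)$ and $r,T>0$ let
\[
Q^-=Q_r(z_0),\qquad Q^+=Q_r(t_0+Tr^\kappa,x_0).
\]
The number $M$ below is always so large that $Q^+\subset Q_{Mr}(z_0)$. Our first theorem holds for every coupling.

\begin{theorem}\label{weak}
There are $T,M,\theta>0$, depending only on $d,\alpha,\beta,\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] If $0<p<\frac N{N-\beta}$, then every nonnegative supersolution in $Q_{Mr}(z_0)$ satisfies
\[
\Big(\frac1{|Q^-|}\int_{Q^-}u^p\Big)^{1/p}\le C(d,\alpha,\beta,\Lambda,p)\inf_{Q^+}u .
\]
\item[(ii)] Every solution in $Q_r(z_0)$ satisfies
\[
\osc_{Q_\rho(z_0)}u\le C(d,\alpha,\beta,\Lambda)(\rho/r)^\theta\|u\|_\infty,\qquad0<\rho\le r .
\]
\end{itemize}
\end{theorem}

For the time-fractional equation with $\beta=2$ these estimates are due to Zacher~\cite{Z1,Z2}, who also showed that the range of $p$ is optimal. For uncoupled equations with $\beta<2$ see~\cite{ACV,JPY}.

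We say that $\cL$ satisfies the \emph{Harnack inequality} if there are $T,M,C>0$ such that
\begin{equation}\label{harnack}
\sup_{Q^-}u\le C\inf_{Q^+}u
\end{equation}
for all $z_0$, all $r>0$ and all nonnegative solutions in $Q_{Mr}(z_0)$. We speak of the \emph{H\"older--Harnack inequality} if in addition, for some $\theta>0$,
\begin{equation}\label{hh}
\osc_{Q_\rho(z_0)}u\le C(\rho/r)^\theta\inf_{Q^+}u,\qquad0<\rho\le r .
\end{equation}
For local equations an estimate of this form follows from~\eqref{harnack}. For non-local equations it need not, because a solution which is nonnegative in a cylinder may be negative outside it. The following is our main theorem.

\begin{theorem}\label{criterion}
Assume {\rm(H1)--(H4)}.
\begin{itemize}
\item[(i)] $\cL$ satisfies the H\"older--Harnack inequality if and only if
\[
\codim K<\beta .
\]
The constants then depend only on $d,\alpha,\beta,\Lambda$ and on the numbers $\gamma<\beta$ and $C$ in~\eqref{codim}.
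\item[(ii)] If $\codim K>\beta$, then the Harnack inequality fails.
\item[(iii)] If $K$ is regular in time, then the Harnack inequality holds if and only if $\codim K<\beta$.
\end{itemize}
\end{theorem}

In particular, the H\"older--Harnack inequality does not depend on the coefficients $a$ and $A$. The examples of Section~\ref{sec:codim} give the following.

\begin{corollary}\label{examples}
Let $a$ and $A$ be any admissible coefficients.
\begin{itemize}
\item[(i)] For the kernel of a L\'evy walk, in any dimension, the Harnack inequality holds if and only if $\beta>1$.
\item[(ii)] For the kernel of $(\partial_t-\Delta)^\alpha$ it holds in every dimension.
\item[(iii)] For the kernel of~\eqref{decoupled} it holds if and only if $\beta=2$ and $d=1$.
\end{itemize}
\end{corollary}

The positive part of (iii) was proved in~\cite{RZ} for $a=1$. The negative part concerns local solutions with arbitrary nonnegative history and exterior data. It is therefore consistent with the inequality of~\cite{DKSZ} for solutions of the Cauchy problem when $d=1<\beta<2$.

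One case is left undecided by Theorem~\ref{criterion}, namely~\eqref{harnack} without~\eqref{hh} for kernels of codimension $\beta$ which are not regular in time. The next theorem shows that no condition which is invariant under bounded perturbations can decide it. For $\nu\in L^1(\R^{1+d})$ we write
\[
\cN u(z)=\int\big(u(z)-u(z-\zeta)\big)\nu(\zeta)\,d\zeta .
\]

\begin{theorem}\label{unstable}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] Let $d=1$ and $\beta=2$. There is an integrable function $\nu\ge0$, even in the space variable and compactly supported in $(0,\infty)\times\R$, such that
\[
\partial_t^\alpha-b\,\partial_x^2+\cN,\qquad b>0,
\]
satisfies the Harnack inequality if and only if $b\le1$.
\item[(ii)] Let $d\ge1$, $\beta=2\alpha$ and $\eps>0$. There is a translation invariant kernel $K$ such that the Harnack inequality holds for $a=1$, but fails for an admissible coefficient $a=a(s,x-y)$ with $1\le a\le1+\eps$.
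\end{itemize}
\end{theorem}

\begin{remark}
(i) If $\beta>\alpha$, the large time lag is immaterial. Iterating~\eqref{harnack} with a small radius $r$, one can travel a distance of order $r^{1-\kappa}$ in unit time, and this tends to infinity as $r\to0$. Hence any two compact subcylinders of a cylinder can be compared, provided one lies strictly before the other.

(ii) Theorem~\ref{criterion} also gives a sharp condition on uncoupled memory kernels. Let $d=1$, $\beta=2$ and $K=k(ds)\,\delta_x(dy)$. Then the H\"older--Harnack inequality holds if and only if, for some $\delta>1-\alpha/2$,
\[
k\big((s-\ell,s+\ell)\big)\le C(\ell/\ell')^\delta\,k\big((s-\ell',s+\ell')\big),\qquad0<\ell\le\ell'\le s/2 .
\]
The measure $k$ may be singular.
\end{remark}

Several tools in the proofs are borrowed. We use the iterations of De Giorgi and Stampacchia, the extra term in the energy inequality of Caffarelli, Chan and Vasseur~\cite{CCV}, and a compactness argument of the kind used in~\cite{GIMV}. Because of the latter our constants are not explicit. The tail is controlled in $L^1$ as in~\cite{KW,RZ}, and condition~\eqref{kato} below is modelled on~\cite{BS}. The counter-examples exploit the effect behind Petrowsky's theorem~\cite{Pet} that the regularity of a boundary point for the heat equation depends on the diffusion constant. Arbitrary couplings are handled through one observation: by reversibility a step $x\to y$ can be followed by a step $y\to x$ of the same duration, and the two together are a pure time shift.

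\section{Weak Harnack inequality}

In this section the constants depend only on $d,\alpha,\beta,\Lambda$, unless stated otherwise.

\begin{lemma}\label{form}
The form $\cE$ is well defined on $H$ and has the following properties.
\begin{itemize}
\item[(i)] $|\cE(u,v)|\le C[u][v]$ and $\cE(u,u)\ge c[u]^2$.
\item[(ii)] If $\phi\in C_c^1(\R^{1+d})$, $w\in H$ and $0\le w\le\chi_E$, then
\[
|\cE(\phi,w)|\le C\|\phi\|_{C^1}\big(|E|^{1/2}[w]+|E|\big).
\]
\item[(iii)] If $g\in H+L^\infty$ is locally in $H$ on $\Omega$ and $g_+$ has compact support in $\Omega$, then
\[
\cE(g,g_+)=\cE(g_+,g_+)+\int g_+(z)g_-(z')\,d\bK .
\]
\item[(iv)] After the reflection $t\mapsto-t$ the adjoint form satisfies {\rm(H1)--(H4)}.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Du=u(t,x)-u(t,y)$ and $\delta u=u(t,y)-u(t-s,y)$. If $|x-y|\le2r$, then $B_r(x)\subset B_{3r}(y)$. Comparing $f(x)$ and $f(y)$ with the values of $f$ on $B_r(x)$ and using (H1), we obtain
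\begin{equation}\label{shell}
\iint_{r<|x-y|\le2r}|f(x)-f(y)|^2J(x;dy)\,dx
\le\frac{C\bar J(r)}{r^d}\iint_{|x-y|<3r}|f(x)-f(y)|^2\,dy\,dx .
\end{equation}
Summation over dyadic $r$ gives $\int|Du|^2d\bK\le C[u]^2$. For $\beta=2$ we use here that the right side of~\eqref{shell} is at most $Cr^2\bar J(r)\|\nabla f\|_2^2$. Since $\alpha<1$, hypothesis (H2) implies
\begin{equation}\label{symbol}
\int\min\{1,s|\tau|\}\,k(x;ds)\le C|\tau|^\alpha .
\end{equation}
By symmetry and Plancherel's theorem in $t$ it follows that
\begin{equation}\label{timediff}
\int|\delta u|^2\,d\bK\le C\int|\tau|^\alpha|\widehat u|^2 .
\end{equation}

The set $Z_\eps$ is symmetric in $x$ and $y$. Therefore
\begin{equation}\label{split}
\begin{split}
\int_{Z_\eps}\big(u(z)-u(z')\big)v(z)\,d\bK={}&\int_{Z_\eps}\big(\tfrac12Du+\delta u\big)Dv\,d\bK\\
&+\int_{s>\eps}\big(u(t,x)-u(t-s,x)\big)v(t,x)\,k(x;ds)\,dx\,dt .
\end{split}
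\end{equation}
The last term is given by the Fourier multiplier $\int_{s>\eps}(1-e^{-is\tau})k(x;ds)$. By~\eqref{symbol} and dominated convergence, both terms converge as $\eps\to0$ and are bounded by $C[u][v]$.

By (H1) and (H4),
\begin{equation}\label{balance}
\int_{Z_\eps}\big(f(z)-f(z')\big)\,d\bK=0,\qquad f\in L^1 .
\end{equation}
With $f=u^2$ this gives
\[
\cE(u,u)=\frac12\int|u(z)-u(z')|^2\,d\bK+\int A\nabla u\cdot\nabla u .
\]
Now we step forth and back:
\[
u(t,x)-u(t-2s,x)=\big(u(t,x)-u(t-s,y)\big)+\big(u(t-s,y)-u(t-2s,x)\big).
\]
By (H1) the two brackets have the same norm in $L^2(K\,dx\,dt)$. With $C_1=(2\Lambda^2)^{1/\alpha}$, hypothesis (H2) gives
\begin{equation}\label{window}
K(x;\{\ell/C_1<s\le\ell\})\ge\Lambda\ell^{-\alpha},\qquad\ell>0 .
\end{equation}
Taking $\ell=1/|\tau|$ we find $\int(1-\cos2s\tau)K(x;ds,dy)\ge c|\tau|^\alpha$. Hence $\int|\tau|^\alpha|\widehat u|^2\le C\cE(u,u)$. Since $Du=u(z)-u(z')-\delta u$, estimate~\eqref{timediff} now yields $\int|Du|^2d\bK\le C\cE(u,u)$. Hypothesis (H3) completes the proof of (i).

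For (ii) we use~\eqref{split}. The difference $Dw$ vanishes unless $(t,x)\in E$ or $(t,y)\in E$. The integral of $|D\phi|^2+|\delta\phi|^2$ over this set is at most $C\|\phi\|_{C^1}^2|E|$, and the Cauchy--Schwarz inequality applies. The term with $A$ is treated in the same way. The last term in~\eqref{split} is at most $C\|\phi\|_{C^1}|E|$ by~\eqref{symbol}.

Part (iii) holds on each $Z_\eps$ because $g_+g_-=0$, and follows by monotone convergence. For (iv), apply~\eqref{balance} to $f=uv$. This shows that the reflected adjoint has the kernel $K$ and the coefficients $a(s-t,s,x,y)$ and $A(-t,x)^{T}$.
\end{proof}

For a cylinder $Q$ let $H_0(Q)$ consist of the functions in $H$ which vanish almost everywhere outside $Q$. For $f\in L^\infty(Q)$ the Lax--Milgram theorem gives a unique $G_Qf\in H_0(Q)$ with $\cE(G_Qf,v)=\int fv$ for all $v\in H_0(Q)$. The adjoint $G_Q^*$ is the corresponding operator for the adjoint form.

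\begin{lemma}\label{green}
Let $Q=Q_r(z_0)$ and let $f\ge0$ be bounded.
\begin{itemize}
\item[(i)] $G_Qf$ is nonnegative and increases with $Q$. Let $u\ge0$ satisfy $\cL u\ge f_1$ near $\overline Q$. If at almost every point of $Q$ either $f\le f_1$ or $G_Qf\le u$, then $G_Qf\le u$.
\item[(ii)] $\|G_Q\chi_E\|_\infty\le C|E|^{\beta/N}$ for $E\subset Q$. In particular $\|G_Q1\|_\infty\le Cr^\beta$.
\item[(iii)] If $0\le\gamma<\beta$ and $\int_{Q\cap Q_\sigma(z)}f\le m\sigma^{N-\gamma}$ for all $z\in Q$ and $\sigma\le r$, then $\|G_Qf\|_\infty\le C_\gamma mr^{\beta-\gamma}$.
\item[(iv)] $\big(\int_Qf\big)^2\le Cr^{N-\beta}\int_Qf\,G_{Q_{2r}(z_0)}f$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling let $Q=Q_1$. For the last claim in (i) put $g=G_Qf-u$. Lemma~\ref{form} gives $c[g_+]^2\le\cE(g,g_+)\le\int(f-f_1)g_+\le0$. The other two claims follow by testing with a positive part in the same way.

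Suppose next that $\|w\|_{L^q(f\,dz)}\le C_0[w]$ on $H_0(Q)$ for some $q>2$. For $l\ge0$ let $w=(G_Qf-l)_+$ and $F(l)=\int wf$, so that $-F'(l)=\int_{\{w>0\}}f$. Then
\[
c[w]^2\le F(l)\le C_0[w](-F'(l))^{1-1/q},
\]
whence $F\le CC_0^2(-F')^{2-2/q}$. Integration of this differential inequality shows that $F(l)$, and with it $w$, vanishes for $l=C_qC_0^2\|f\|_{L^1(Q)}^{1-2/q}$. Together with~\eqref{sobolev} this proves (ii).

For (iii) we may assume that $m=1$ and $f=0$ outside $Q$. Take a Littlewood--Paley decomposition $w=\sum_{i\ge0}w_i$ adapted to the dilations $(t,x)\mapsto(\lambda^\kappa t,\lambda x)$. Then $\|w_i\|_2\le C2^{-i\beta/2}[w]$, where for $i=0$ we use~\eqref{sobolev}. Moreover $w_i=w_i*\psi_i$, with $\psi_i$ the $L^1$-normalized dilate at scale $2^{-i}$ of a fixed even Schwartz function. The assumption on $f$ gives $|\psi_i|*f\le C2^{i\gamma}$. By the inequalities of Jensen and Young,
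\[
\|w_i\|_{L^q(f\,dz)}\le C2^{i\gamma/q}\|w_i\|_q\le C2^{i(\gamma/q+N/2-N/q-\beta/2)}[w].
\]
This is summable if $q>2$ is close to $2$, and the previous paragraph gives (iii).

For (iv) let $h=G_{Q_2}(f\chi_Q)$ and let $\phi\in C_c^1(Q_2)$ equal $1$ on $Q$. Then $\int_Qf=\cE(h,\phi)\le C[h]\le C(\int_Qfh)^{1/2}$.
\end{proof}

Let $u\ge0$ be a supersolution in $\Omega$, let $\phi\in C_c^1(\Omega)$ with $0\le\phi\le1$, and put $w=(\phi-u)_+$. Since $\cE(\phi-u,w)\le\cE(\phi,w)$, Lemma~\ref{form} yields the energy inequality
\begin{equation}\label{energy}
[w]^2+\int w(z)(u-\phi)_+(z')\,d\bK\le C\big(1+\|\phi\|_{C^1}^2\big)\,|\{u<\phi\}| .
\end{equation}

\begin{lemma}\label{dg}
There is $\eta>0$ such that every nonnegative supersolution in $Q_3$ with $|\{u<1\}\cap Q_2|\le\eta$ satisfies $u\ge\frac12$ in $Q_1$.
\end{lemma}

\begin{proof}
Let $r_j=1+2^{-j}$, $l_j=r_j/2$ and $E_j=\{u<l_j\}\cap Q_{r_j}$. Choose $\phi\in C_c^1(Q_{r_j})$ with $0\le\phi\le l_j$, $\phi=l_j$ on $Q_{r_{j+1}}$ and $\|\phi\|_{C^1}\le C2^j$. Then $w\ge2^{-j-2}$ on $E_{j+1}$. By~\eqref{sobolev} and~\eqref{energy}, $|E_{j+1}|^{1-\beta/N}\le C16^j|E_j|$. Hence $|E_j|\to0$ if $|E_0|$ is small enough.
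\end{proof}

The next lemma is the main step. It shows that no coupling can stop positivity from spreading.

\begin{lemma}\label{growth}
There are $T_0\ge4$ and $M_0$ such that for every $\delta>0$ there is $c_\delta>0$ with the following property. If $u$ is a nonnegative supersolution in $Q_{M_0}$ and $|\{u\ge1\}\cap Q_1|\ge\delta$, then $u\ge c_\delta$ in $Q_1(T_0,0)$.
\end{lemma}

\begin{proof}
Let $T=T_0\ge4+3^\kappa$, to be fixed at the end. Put $I=(-T,2T)$ and $U=I\times B_{10}$, and choose $M_0$ with $\overline U\subset Q_{M_0}$. By Lemma~\ref{dg} it suffices to find $\lambda=\lambda(\delta)>0$ such that $|\{u<\lambda\}\cap Q_2(T,0)|\le\eta$.

\smallskip
\noindent{\bf A limit configuration.} Suppose that for each $n\ge2$ this fails with $\lambda=n^{-2n}$, for some admissible operator and some $u$. We denote the kernels of this operator by $K_n$ and $\bK_n$. For some $i\in\{1,\dots,n\}$ the set $\{n^{-2i}<u<n^{2-2i}\}\cap U$ has measure at most $|U|/n$. The supersolution $u_n=n^{2i-1}u$ then satisfies
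\[
|\{u_n\ge n\}\cap Q_1|\ge\delta,\qquad|\{u_n\le\tfrac1n\}\cap Q_2(T,0)|\ge\eta,
\]
and $|\{\frac1n<u_n<n\}\cap U|\to0$.

Apply~\eqref{energy} with a fixed $\phi$ which equals $1$ on $U$. Along a subsequence, $(\phi-u_n)_+$ converges in $L^2$ to some $w\in H$. On $U$ the limit is the characteristic function of a set $F\subset U$. Put $E=U\setminus F$. The characteristic functions of $\{u_n\le\frac1n\}$ and $\{u_n\ge n\}$ converge in $L^1(U)$ to $\chi_F$ and $\chi_E$, respectively. Thus
\begin{equation}\label{masses}
|E\cap Q_1|>0,\qquad|F\cap Q_2(T,0)|>0 .
\end{equation}
The second term in~\eqref{energy} gives
\[
\bK_n\{z,z'\in U,\ u_n(z)\le\tfrac1n,\ u_n(z')\ge n\}\to0 .
\]
In view of~\eqref{rates} we conclude that
\begin{equation}\label{flux}
\bK_n\{z\in F,\ z'\in E,\ \|z-z'\|>\eps\}\to0\quad\text{for every }\eps>0 .
\end{equation}

\smallskip
\noindent{\bf Monotonicity in time.} For $x\in B_9$ the function
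\[
\omega(x,s)=|\{t:(t,x)\in F,\ (t-2s,x)\in E\}|
\]
is continuous in $s$. If $t$ is counted here and $|x-y|\le1$, then the intermediate point $(t-s,y)$ lies in $E$ or in $F$. In either case one of the two steps is of the kind counted in~\eqref{flux}. By (H1), for each $\ell>0$,
\[
\int_{B_9}\int_{\ell/C_1<s\le\ell,\ |x-y|\le1}\omega(x,s)\,K_n(x;ds,dy)\,dx\to0 .
\]
By~\eqref{window} and (H3), the inner measure has mass at least $1$ when $\ell$ is small. Hence $\min_{\ell/C_1\le s\le\ell}\omega(x,s)=0$ for almost every $x$.

Letting $\ell\to0$ along a sequence, we see that for almost every $x$ the function $\chi_E(\cdot,x)$ has nonnegative difference quotients for arbitrarily small steps. Its distributional derivative on $I$ is therefore nonnegative. Consequently there is a measurable $\vartheta:B_9\to\overline I$ such that $E=\{t>\vartheta(x)\}$ in $I\times B_9$, up to a null set. By~\eqref{masses},
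\begin{equation}\label{bigosc}
\osc_{B_2}\vartheta\ge T-2^\kappa-1 .
\end{equation}

\smallskip
\noindent{\bf Case: $\beta=2$.} For almost every $t\in I$ the function $w(t,\cdot)$ is a characteristic function in $H^1(B_9)$, hence constant. So $\vartheta$ is constant, which contradicts~\eqref{bigosc}.

\smallskip
\noindent{\bf Case: $\beta<2$.} Let $B$ be a ball of radius $r$ with $2B\subset B_9$. We apply (H3) for $K_n$ to $w(t,\cdot)$ and integrate over $I$:
\[
\int_B\int_B\frac{|\vartheta(x)-\vartheta(y)|}{|x-y|^{d+\beta}}\,dy\,dx
\le C\,\bK_n\{x,y\in2B,\ (t,x)\in F,\ (t,y)\in E\}.
\]
We split the set on the right into three parts.
\begin{itemize}
\item The part where $|x-y|\le\eps$. By~\eqref{shell} and since $w\in H$, its measure tends to $0$ with $\eps$, uniformly in $n$.
\item The part where $|x-y|>\eps$ and $z'\in E$. By~\eqref{flux} its measure tends to $0$ as $n\to\infty$.
\item The rest, where $z'\notin E$ and so $\vartheta(y)<t\le\vartheta(y)+s$. Its measure is at most
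\[
\Lambda\int_{2B}\int\min\{s,3T\}\,K_n(x;ds,dy)\,dx\le CT^{1-\alpha}|B| .
\]
\end{itemize}
Hence the mean oscillation of $\vartheta$ on $B$ is at most $CT^{1-\alpha}r^\beta$, with $C$ independent of $T$ and $\delta$. Summing over dyadic balls around Lebesgue points we get $\osc_{B_2}\vartheta\le CT^{1-\alpha}$. This contradicts~\eqref{bigosc} if $T_0$ is large.
\end{proof}

\begin{lemma}\label{lower}
Let $T_1=2T_0$. There are $M_1$ and $c>0$ such that for all bounded $f\ge0$
\[
G_{Q_{M_1}}f\ge c\int_{Q_1}f\quad\text{in }Q_1(T_1,0).
\]
\end{lemma}

\begin{proof}
Choose $M_1$ with $Q_{M_0}(T_0,0)\subset Q_{M_1}$, and write $G=G_{Q_{M_1}}$ and $P=Q_1(T_0,0)$. By Lemma~\ref{green}(ii) and (iv), $G\chi_P\le C$ and $\int_PG\chi_P\ge c$. So $G\chi_P\ge c$ on a subset of $P$ of measure at least $c$. Lemma~\ref{growth} gives $G\chi_P\ge c_1>0$ in $Q_1(T_1,0)$.

Let $g$ be a bounded probability density on $Q_1(T_1,0)$, and put $v=G^*g$. Then $\int_Pv\ge c_1$. The set $E=\{v\ge c_1/(2|P|)\}\cap P$ therefore satisfies
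\[
\frac{c_1}2\le\int_Ev=\int g\,G\chi_E\le C|E|^{\beta/N}.
\]
Lemma~\ref{growth} for the adjoint form gives $v\ge c$ in $Q_1$. Hence $\int g\,Gf=\int vf\ge c\int_{Q_1}f$. As $g$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
By scaling let $z_0=0$ and $r=1$. We take $T=T_1$ and $M=2M_1$.

(i) Let $E=\{u>\lambda\}\cap Q_1$ have positive measure. By Lemma~\ref{green}(ii), the function $c\lambda|E|^{-\beta/N}G_{Q_{M_1}}\chi_E$ is at most $\lambda$. By Lemma~\ref{green}(i) it is at most $u$. Lemma~\ref{lower} now gives
\[
\lambda\,|\{u>\lambda\}\cap Q_1|^{1-\beta/N}\le C\inf_{Q^+}u,\qquad\lambda>0 .
\]
Integration in $\lambda$ proves (i).

(ii) We may assume that $0\le u\le1$. Fix $\rho<\frac12$ so small that (i), with $Q^+=Q_\rho$, applies to supersolutions in $Q_{1/2}$. We construct nested intervals $I_j$, $j\in\mathbb Z$, of length $\rho^{j\theta}$ which contain the values of $u$ on $Q_{\rho^j}$. For $j\le0$ take $I_j=[0,\rho^{j\theta}]$.

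Given the intervals up to $I_j$, rescale $Q_{\rho^j}$ to $Q_1$ and $I_j$ to $[0,1]$, and call the resulting solution $v$. Replacing $v$ by $1-v$ if necessary, we may assume that its mean over $Q^-$ is at least $\frac12$. We have $v_-\le\rho^{-i\theta}-1$ on $Q_{\rho^{-i}}$ for $i\ge0$. Thus in $Q_{1/2}$
\[
\cL v_+=-\cK v_-\ge-\eps(\theta),\qquad\eps(\theta)=C\sum_{i\ge1}(\rho^{-i\theta}-1)\rho^{(i-1)\beta},
\]
and $\eps(\theta)\to0$ as $\theta\to0$. Part (i), applied to $v_++\eps(\theta)G_{Q_{1/2}}1$, gives $v\ge c-C\eps(\theta)\ge1-\rho^\theta$ in $Q_\rho$ if $\theta$ is small. This defines $I_{j+1}$ and finishes the proof.
\end{proof}

\section{Harnack inequality}

We begin with an $L^1$ bound for the tail. Let $u\ge0$ be a supersolution in $Q_{2M_1}$ and let $\varphi=u\chi_{Q_{2M_1}^c}$. Then $\cL(u-\varphi)\ge\cK\varphi$ in $Q_{2M_1}$. Lemmas~\ref{green}(i) and~\ref{lower} give $\int_{Q_1}\cK\varphi\le C\inf_{Q_1(T_1,0)}u$. Together with~\eqref{rates} this shows that
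\begin{equation}\label{tail}
\int_{z\in Q_1,\ \|z-z'\|>\sigma}u(z')\,d\bK\le C\sigma^{-\beta}\|u\|_{L^1(Q_{2M_1})},\qquad0<\sigma\le1 .
\end{equation}
This allows us to reduce the Harnack inequality to a bound for potentials.

\begin{lemma}\label{reduction}
$\cL$ satisfies the Harnack inequality if and only if there are $L\ge1$ and $C$ such that
\begin{equation}\label{kato}
\|G_{Q_r(z)}\cK\varphi\|_\infty\le Cr^{\beta-N}\int_{Q_{Lr}(z)}\cK\varphi
\end{equation}
for all $z$, all $r>0$ and all bounded $\varphi\ge0$ vanishing in $Q_{2Lr}(z)$. In this case every nonnegative solution in $Q_{2M_1}$ satisfies
\begin{equation}\label{mean}
\sup_{Q_{1/2}}u\le C\|u\|_{L^1(Q_{2M_1})}.
\end{equation}
\end{lemma}

\begin{proof}
Assume~\eqref{harnack}. Take $L=M$, and by scaling $z=0$ and $r=1$. The function $u=G_{Q_M}\cK\varphi+\varphi$ is a nonnegative solution in $Q_M$. Hence
\[
\|G_{Q_1}\cK\varphi\|_\infty\le\sup_{Q_1}u\le C\int_{Q_M}u=C\int_{Q_M}\cK\varphi\;G_{Q_M}^*1\le C\int_{Q_M}\cK\varphi .
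\]

Conversely, assume~\eqref{kato}. Let $u\ge0$ be a solution in $Q_{2M_1}$, and put $m=\|u\|_{L^1(Q_{2M_1})}$ and $S(r)=\sup_{Q_r}u$. For $\frac12\le r<r'\le1$ let $\sigma=c(r'-r)^{\max\{1,1/\kappa\}}$, with $c$ so small that $Q_{2L\sigma}(z)\subset Q_{r'}$ for all $z\in Q_r$. Fix $z\in Q_r$ and set
\[
\varphi=u\chi_{Q_{2L\sigma}(z)^c},\qquad h=G_{Q_\sigma(z)}\cK\varphi .
\]
By~\eqref{kato} and~\eqref{tail} we have $h\le C\sigma^{-N}m$.

The function $v=S(r')-(u-\varphi)+h$ is a nonnegative solution in $Q_\sigma(z)$. The set $\{v<S(r')/2\}$ has measure at most $2m/S(r')$. If this number is at most $\eta(\sigma/3)^N$, then Lemma~\ref{dg} gives $v\ge S(r')/4$ in $Q_{\sigma/3}(z)$. Otherwise $S(r')\le C\sigma^{-N}m$. In both cases
\[
S(r)\le\tfrac34S(r')+C\sigma^{-N}m .
\]
Iterating along the radii $1-\lambda^j/2$, with $\lambda<1$ close to $1$, we obtain~\eqref{mean}. Theorem~\ref{weak}(i) with $p=1$ and $r=2M_1$ then gives the Harnack inequality.
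\end{proof}

By reversibility,
\[
\int_{Q_r(t,x)}\cK\varphi\sim\iint\varphi(t',y)\,K(y;Q_r(t-t',x))\,dt'\,dy .
\]
Therefore~\eqref{codim} implies
\begin{equation}\label{morrey}
\int_{Q_r(z)}\cK\varphi\le C\Big(\frac rR\Big)^{N-\gamma}\int_{Q_R(z)}\cK\varphi
\end{equation}
for $r\le R$ and all bounded $\varphi\ge0$ vanishing in $Q_{2R}(z)$.

Conversely,~\eqref{morrey} gives~\eqref{codim} for almost every $y$, for all rational radii and a dense set of centres $\zeta'$. If $\zeta'$ is close to $\zeta$, then
\[
Q_r(\zeta)\Subset Q_{2r}(\zeta'),\qquad Q_{R/2}(\zeta')\Subset Q_R(\zeta),\qquad Q_R(\zeta')\Subset Q_{2R}(\zeta).
\]
So~\eqref{codim} follows in general with a larger constant, and the two conditions are equivalent.

\begin{proof}[Proof of Theorem~\ref{criterion}]
{\bf Sufficiency.} Let~\eqref{morrey} hold with $\gamma<\beta$. Choose $L$ such that $Q_2(z)\subset Q_L$ for all $z\in Q_1$. If $\varphi\ge0$ vanishes in $Q_{2L}$, then
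\[
\int_{Q_\sigma(z)}\cK\varphi\le C\sigma^{N-\gamma}\int_{Q_L}\cK\varphi,\qquad z\in Q_1,\quad\sigma\le1 .
\]
Lemma~\ref{green}(iii) and scaling give~\eqref{kato}, and hence the Harnack inequality.

For~\eqref{hh} let $u\ge0$ be a solution in $Q_{2M_1}$, and put $m=\|u\|_{L^1(Q_{2M_1})}$ and $\varphi=u\chi_{Q_{1/2}^c}$. Fix $R>0$ such that $Q_{2R}(z)\subset Q_{1/4}$ for all $z\in Q_R$. By~\eqref{morrey} and~\eqref{tail}, $\int_{Q_\sigma(z)}\cK\varphi\le Cm\sigma^{N-\gamma}$ for $z\in Q_R$ and $\sigma\le R$. Thus for $\rho\le R$ the function $h=G_{Q_\rho}\cK\varphi$ is at most $Cm\rho^{\beta-\gamma}$.

The function $u-\varphi-h$ is a solution in $Q_\rho$, and by~\eqref{mean} its absolute value is at most $Cm$ everywhere. Theorem~\ref{weak}(ii) gives
\[
\osc_{Q_{\rho^2}}u\le Cm(\rho^\theta+\rho^{\beta-\gamma}).
\]
Estimating $m$ by Theorem~\ref{weak}(i) we obtain~\eqref{hh}.

\smallskip
\noindent{\bf Proof of (ii).} Assume~\eqref{harnack}. Let $\varphi\ge0$ be bounded and vanish in $Q_{2M}$. Put $f=\cK\varphi$, $h=G_{Q_M}f$ and $m=\int_{Q_M}f$. As in Lemma~\ref{reduction}, $h+\varphi$ is a nonnegative solution with $\inf_{Q^+}h\le Cm$, and so $\sup_{Q_1}h\le Cm$. By Lemma~\ref{green}(iv),
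\begin{equation}\label{test}
\int_{Q_\rho}f\le C\rho^{N-\beta}\|G_{Q_{2\rho}}f\|_\infty .
\end{equation}
For $\rho\le\frac12$ the last norm is at most $Cm$. Hence~\eqref{morrey} holds with $\gamma=\beta$, that is, $\codim K\le\beta$.

\smallskip
\noindent{\bf Necessity in (i).} Assume in addition~\eqref{hh}, where we may take $\theta<\beta$. Then $\osc_{Q_\rho}h\le Cm\rho^\theta$ for $\rho\le1$. Let $\rho\le\frac14$ and $l=\inf_{Q_{4\rho}}h$. The function $(h-l)_-$ vanishes in $Q_{4\rho}$. It is bounded by $Cm\|z\|^\theta$ on the whole space, because $h\ge0$ and $l\le Cm$. Therefore
\[
\cL(h-l)_+=f-\cK(h-l)_-\ge f-Cm\rho^{\theta-\beta}\quad\text{in }Q_{3\rho}.
\]
Lemma~\ref{green} gives
\[
G_{Q_{2\rho}}f\le(h-l)_++Cm\rho^{\theta-\beta}G_{Q_{3\rho}}1\le Cm\rho^\theta\quad\text{in }Q_{2\rho}.
\]
By~\eqref{test}, condition~\eqref{morrey} holds with $\gamma=\beta-\theta$.

\smallskip
\noindent{\bf Necessity in (iii).} Assume~\eqref{regular} and~\eqref{kato}. Let $\varphi\ge0$ be bounded and vanish in $Q_2$. Put
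\[
f=\cK\varphi,\qquad b(r)=r^{\beta-N}\int_{Q_r}f,\qquad P_r=Q_{2r}(-T_1(2r)^\kappa,0).
\]
For small $r$, condition~\eqref{regular} gives $\int_{Q_r}f\le C\int_{P_r}f$. By Lemma~\ref{lower} at scale $2r$ there is then a constant $C_2$ such that
\[
G_{Q_R}(f\chi_{P_r})\ge c\,b(r)\quad\text{in }Q_r,\qquad C_2r\le R\le1 .
\]
Fix $\rho>0$ so small that the sets $P_{\rho^j}$ are disjoint and $C_2L\rho\le1$. Adding these inequalities and using~\eqref{kato}, we obtain
\[
\sum_{j>i}b(\rho^j)\le C\|G_{Q_{\rho^i/L}}f\|_\infty\le C_3\,b(\rho^i),\qquad i\ge0 .
\]
Thus the sums $\sum_{j\ge i}b(\rho^j)$ decrease at least by the factor $C_3/(C_3+1)$ in each step. It follows that $b(r)\le Cr^\eps b(1)$ for $r\le1$ and some $\eps>0$. This is~\eqref{morrey} with $\gamma=\beta-\eps$.
\end{proof}

\section{The counter-examples}

In this section $\kappa\ge1$, so that $\|z-z'\|$ is a metric. By a \emph{model operator} we mean an operator $\cL$ as in~\eqref{master} which has $a=1$ and $\codim K<\beta$, and which is invariant under translations and scaling. By Theorem~\ref{criterion} it satisfies the Harnack inequality.

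A model operator is associated with a L\'evy process $(S_\ell,X_\ell)_{\ell\ge0}$, where $S$ is an $\alpha$-stable subordinator. By Lemma~\ref{form} the real part of its symbol is comparable to $|\tau|^\alpha+|\xi|^\beta$. Hence $(S_\ell,X_\ell)$ has a continuous density $q_\ell\le C\ell^{-N/\beta}$ which vanishes at infinity. The fundamental solution $Y=\int_0^\infty q_\ell\,d\ell$ vanishes for $t<0$ and satisfies
\begin{equation}\label{marginal}
\int_{\R^d}Y(t,x)\,dx=c\,t^{\alpha-1},\qquad t>0 .
\end{equation}
Let $f\ge0$ be bounded with compact support. Then the space-time convolution $Y*f$ is continuous, tends to $0$ at infinity, and solves $\cL u=f$. In particular $G_Qf\le Y*f$. For $x\in\R^d$ we put
\[
P(x)=(-1,0)\times\big(x+(0,1)^d\big),\qquad\Phi(x)=(Y*\chi_{P(x)})(0).
\]
The following lemma turns a difference in the decay of two fundamental solutions into a counter-example.

\begin{lemma}\label{construction}
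Let $Y_1$ and $\Phi_1$ belong to a model operator, and let $x_j\in\R^d$ satisfy $|x_j|\to\infty$ and $\sum_j\Phi_1(x_j)<\infty$. There is an integrable $\nu\ge0$, even in $x$ and compactly supported in $(0,\infty)\times\R^d$, such that for every model operator $\cL$:
\begin{itemize}
\item[(a)] if $Y\le CY_1$, then $\cL+\cN$ satisfies the Harnack inequality;
\item[(b)] if $\sum_j\Phi(x_j)=\infty$, then it does not.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf The kernel.} After discarding finitely many terms we have $0\notin\overline{P(x_j)}$. The functions $h_j=Y_1*\chi_{P(x_j)}$ are uniformly bounded by~\eqref{marginal}. Choose $\eps_j>0$ such that the annulus $\{\eps_j\le\|z\|\le1/\eps_j\}$ contains $P(x_j)$, and such that $h_j\le\Phi_1(x_j)+2^{-j}$ outside it. Then choose $r_j\le2^{-j}$ so that the annuli $\{\eps_jr_j\le\|z\|\le r_j/\eps_j\}$ are disjoint and the $j$th one lies in $Q_{2^{-j}}$. Define
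\[
\mu_0=t^{-\alpha}\chi_{(0,1)\times B_1},\qquad\mu_j(t,x)=r_j^{-\beta}\chi_{P(x_j)}(r_j^{-\kappa}t,r_j^{-1}x),\quad j\ge1,
\]
and $\mu=\sum_{j\ge0}\mu_j\in L^1$. We have $(Y_1*\mu_j)(t,x)=h_j(r_j^{-\kappa}t,r_j^{-1}x)$, and each point lies in at most one of the annuli. By~\eqref{marginal}, $Y_1*\mu_0$ is bounded as well. Hence $Y_1*\mu\le C$. We put
\[
\nu(t,x)=\mu(t-2,x)+\mu(t-2,-x).
\]
Then $\cL+\cN$ satisfies (H1)--(H4).

\smallskip
\noindent{\bf A localized bound.} We claim that for all $\zeta$ and all $r\le1$
\begin{equation}\label{local}
\|Y_1*(\mu\chi_{Q_r(\zeta)})\|_\infty\le Cr^{\beta-N}\int_{Q_{2r}(\zeta)}\mu .
\end{equation}
If $Q_{3r/2}(\zeta)$ meets $\{0\}\times B_1$, then $\int_{Q_{2r}(\zeta)}\mu_0\ge cr^{d+\kappa(1-\alpha)}=cr^{N-\beta}$. In this case~\eqref{local} follows from $Y_1*\mu\le C$.

Otherwise every $z=(t,x)\in Q_r(\zeta)$ with $\mu(z)>0$ has $|t|^{1/\kappa}\ge r/2$. In particular $r_j\ge r/2$ if $\mu_j(z)>0$ and $j\ge1$. So $\mu\ge c\mu(z)$ on a fixed proportion of $Q_{r/4}(z)$. Hence the right side of~\eqref{local} is at least $cr^\beta\sup_{Q_r(\zeta)}\mu$. By~\eqref{marginal} the left side is at most $Cr^\beta\sup_{Q_r(\zeta)}\mu$. This proves the claim.

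Inequality~\eqref{local} is preserved under translations, reflections in $x$ and superpositions of $\mu$, since $Y_1$ is even in $x$. It therefore holds with $\nu*\varphi$ in place of $\mu$, for every bounded $\varphi\ge0$.

\smallskip
\noindent{\bf Comparison of Green operators.} Let $G_Q$ and $\cK$ belong to $\cL$, and let $\widetilde G_Q$ belong to $\cL+\cN$. We have $\widetilde G_Qf=G_Qf-G_Q\cN\widetilde G_Qf$, and $\cN$ is bounded on $L^\infty$. By Lemma~\ref{green}(ii) there is $r_0\le1$ such that
\begin{equation}\label{perturb}
\tfrac12\|G_Qf\|_\infty\le\|\widetilde G_Qf\|_\infty\le2\|G_Qf\|_\infty
\end{equation}
for all cylinders of radius at most $r_0$. By Lemma~\ref{reduction} we must decide whether~\eqref{kato} holds with $\widetilde G$ in place of $G$ and $\cK\varphi+\nu*\varphi$ in place of $\cK\varphi$.

\smallskip
\noindent{\bf Proof of (a).} Since $\codim K<\beta$, the term $\cK\varphi$ is handled at all scales by~\eqref{morrey} and Lemma~\ref{green}(iii) for $\widetilde G$. For $r\le r_0$ the term $\nu*\varphi$ is handled by~\eqref{perturb}, the bound $G_Qf\le CY_1*f$, and~\eqref{local}. For $r>r_0$ it vanishes in $Q_r(z)$ if $L$ is large, because $\nu$ has compact support.

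\smallskip
\noindent{\bf Proof of (b).} Suppose that~\eqref{kato} holds, and fix $r\le r_0$ with $2Lr\le1$. Let $\varphi_n\ge0$ be a smooth approximation of the Dirac mass at $(-2,0)$, vanishing in $Q_1$, and put $f_n=\chi_{Q_r}\,(\nu*\varphi_n)$. By~\eqref{kato},~\eqref{rates} and~\eqref{perturb}, $\|G_{Q_r}f_n\|_\infty$ is bounded in $n$.

The difference $Y*f_n-G_{Q_r}f_n$ is a nonnegative solution of $\cL u=0$ in $Q_r$, and it is bounded in $L^1(Q_r)$. By~\eqref{mean} for $\cL$, it is bounded near the origin, uniformly in $n$. By continuity, $(Y*f_n)(0)\le C$. Along a subsequence $\liminf f_n\ge\mu\chi_{Q_r}$ almost everywhere. Fatou's lemma now gives, for large $j_0$,
\[
\sum_{j\ge j_0}\Phi(x_j)=\sum_{j\ge j_0}(Y*\mu_j)(0)\le C,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unstable}]
(i) The operators $\partial_t^\alpha-b\,\partial_x^2$ are model operators of codimension $1$. Their fundamental solutions are $Y_b(t,x)=b^{-1/2}Y_1(t,b^{-1/2}x)$. The function $Y_1(t,\cdot)$ is a mixture of centred Gaussians, so it is positive and decreases in $|x|$. Thus $Y_b\le b^{-1/2}Y_1$ for $b\le1$.

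For $x>0$ let $\Psi(x)=\int_0^1Y_1(t,x)\,dt$. The function $\int_0^\infty e^{-t}Y_1(t,\cdot)\,dt$ is the fundamental solution of $1-\partial_x^2$, whence $\Psi(x)\le\frac12e^{1-x}$. Moreover,
\[
\Phi_1(x)\le\Psi(x),\qquad\Phi_b(x)\ge b^{-1/2}\Psi\big(b^{-1/2}(x+1)\big).
\]
Since $\Psi$ decays faster than any power, $\Psi(\lambda x)/\Psi(x)$ is unbounded as $x\to\infty$, for each $\lambda\in(0,1)$. For $n\ge2$ choose $y_n\ge n$ with
\[
\Psi(y_n)\le2^{-n},\qquad\Psi\big((1-\tfrac1n)y_n\big)\ge2^n\Psi(y_n).
\]
Let $(x_j)$ list each $y_n$ exactly $\lceil2^{-n}/\Psi(y_n)\rceil$ times. Then $\sum_j\Psi(x_j)<\infty$, whereas $\sum_j\Psi(\lambda x_j)=\infty$ for every $\lambda<1$. Hence $\sum_j\Phi_1(x_j)<\infty$, and $\sum_j\Phi_b(x_j)=\infty$ for every $b>1$. Lemma~\ref{construction} gives (i).

\smallskip
(ii) Consider the model operators with the densities $\varpi$ and $\varpi_*=(1+\eps\chi_{\{|y|^2>s\}})\varpi$. The first is $(\partial_t-\Delta)^\alpha$, with fundamental solution
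\[
Y_1(t,x)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}(4\pi t)^{-d/2}e^{-|x|^2/4t}.
\]
Let $Y_*$ and $\Phi_*$ belong to the second. We claim that $\Phi_*/\Phi_1$ is unbounded.

Fix a unit vector $\xi$. The L\'evy process of the second operator satisfies $\mathbb E\,e^{-\lambda S_\ell+\xi\cdot X_\ell}=e^{-\ell\psi(\lambda)}$ for $\lambda\ge1$, where
\[
\psi(\lambda)=\iint\big(1-e^{-\lambda s}\cosh(\xi\cdot y)\big)\varpi_*(s,y)\,dy\,ds .
\]
For fixed $s$, the Gaussian mean of $\cosh(\xi\cdot y)$ equals $e^s$. The conditional mean on $\{|y|^2>s\}$ is strictly larger. Thus $\psi(1)<0$, and by continuity $\psi(\lambda)<0$ for some $\lambda>1$. For this $\lambda$,
\begin{equation}\label{diverge}
\iint e^{-\lambda t+\xi\cdot x}\,Y_*(t,x)\,dx\,dt=\int_0^\infty e^{-\ell\psi(\lambda)}\,d\ell=\infty .
\end{equation}
Suppose that $\Phi_*\le C\Phi_1$. By scaling, the integral of $Y_*$ over $(0,n)\times W$ is then at most $C$ times that of $Y_1$, for every cube $W$ of side $\sqrt n$ parallel to the axes. Hence
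\[
\int_0^n\!\!\int e^{\xi\cdot x}Y_*\,dx\,dt\le Ce^{\sqrt{dn}}\int_0^n\!\!\int e^{\xi\cdot x}Y_1\,dx\,dt\le Cn^\alpha e^{n+\sqrt{dn}} .
\]
Multiplying by $e^{-\lambda(n-1)}$ and summing over $n\ge1$, we contradict~\eqref{diverge}. This proves the claim.

Choose $y_n$ with $\Phi_*(y_n)\ge2^n\Phi_1(y_n)$. Since $\Phi_*$ is bounded, we have $\Phi_1(y_n)\le C2^{-n}$, and so $|y_n|\to\infty$. Let $(x_j)$ list each $y_n$ exactly $\lceil2^{-n}/\Phi_1(y_n)\rceil$ times. Then $\sum_j\Phi_1(x_j)<\infty$ and $\sum_j\Phi_*(x_j)=\infty$. By Lemma~\ref{construction}, the Harnack inequality holds for the density $\varpi+\nu$ and fails for $\varpi_*+\nu$. The quotient $a=(\varpi_*+\nu)/(\varpi+\nu)$ takes values in $[1,1+\eps]$, which finishes the proof.
\end{proof}

\end{document}
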